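# Weighted Boolean edge-CSPs: even delta-matroids and the simplex inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a strongly polynomial algorithm for weighted Boolean edge-CSP with even delta-matroid constraints, a problem listed as open by Shao and Živný. The algorithm also handles valuated constraints. We then classify the weighted problem for every finite language in which each cost function is even, symmetric, or of arity at most three. One of the tractability conditions generalizes the simplex inequality that Blocki and Williams used to put 2-anonymity in P.

## 1. Introduction

A *cost function* is a map f: {0,1}^I → ℚ ∪ {∞}. Its *domain*, dom f, is the set where it is finite, and is assumed nonempty. We call f *even* if all vectors in its domain have the same parity, and *symmetric* if it depends only on the number of ones.

An instance of *weighted edge-CSP* consists of a multigraph (V,E), weights w ∈ ℚ^E, and a cost function f_v on the edge ends at each vertex v. The task is to minimize

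w·x + Σ_v f_v(x at v) over x ∈ {0,1}^E.

Cost functions are given by listing their domains and values, unless stated otherwise.

### Previous results

- Kazda, Kolmogorov and Rolínek [KKR] solved the *unweighted* problem for even delta-matroid constraints. Shao and Živný [SZ] record the weighted version as open, as well as the classification of weighted Boolean edge-CSPs.
- Iwata and Kobayashi [IK] solved weighted linear matroid parity. This needs a linear representation, which an even delta-matroid need not have.
- Symmetric hard constraints give the general factor problem. For gaps of length at most one, Cornuéjols [C] solved feasibility, and Dudycz and Paluch [DP] gave a weakly polynomial weighted algorithm. Kobayashi [K] extended the latter to strongly base orderable jump systems and their valuations.
- Shao and Živný [SZ] gave a strongly polynomial algorithm for real weights when each degree set is an interval, a parity interval, {p,p+1,p+3} or {p,p+2,p+3}. They deduced a dichotomy for symmetric hard constraints of arity at most three.

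### Relation to the simplex inequality

Blocki and Williams [BW] split groups of rows into pairs and triples, and show that the costs satisfy

C_ij + C_jk + C_ik ≤ 2C_ijk.

They then apply the simplex matching algorithm of Anshelevich and Karagiozova [AK].

We read this inequality geometrically. A *tilt* of f is f plus a linear function. Two distinct points are *adjacent* if they are exactly the minimizers of some tilt. Give 000 cost 0, singletons cost ∞, pairs cost C_ij, and 111 cost C_ijk. The simplex inequality says precisely that 000 and 111 are not adjacent: a change of three coordinates can be split into smaller changes.

A function whose adjacent pairs all have Hamming distance at most two is a *valuated delta-matroid* (VDM) in the sense of Cheung, Chin, Liu and Vinzant [CCLV]. We show that this splitting property survives gluing constraints together (Lemma 4). We use this first to lift solutions through weighted blossoms, and then to reduce simplex-type constraints to even ones.

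### New results

**Theorem 1.** Weighted edge-CSP is solvable in strongly polynomial time when every f_v is an even VDM. In particular, this holds for arbitrary even delta-matroid constraints with arbitrary edge weights.

Call a VDM *layered* if its domain is partitioned into *layers* such that:

- its restriction to each layer is an even VDM;
- adjacent points at distance two lie in the same layer.

**Theorem 2.** Theorem 1 extends to layered VDMs with given layers. Every VDM that is even, symmetric, or of arity at most three is layered.

A function has *product type* if its domain is defined by constraints x_i = c, x_i = x_j and x_i ≠ x_j, and it is affine on its domain.

**Theorem 3.** Let Γ be a finite set of cost functions, each even, symmetric, or of arity at most three. Weighted edge-CSP over Γ is in P if all members of Γ are submodular, or all have product type, or all are VDMs. Otherwise it is NP-hard. The hardness statement holds for every finite Γ.

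We do not settle arbitrary non-even delta-matroids, for which the unweighted problem is also open [SZ].

## 2. Tools

Write x⊕i for x with bit i flipped, and xΔy for the set of coordinates where x and y differ. To prove adjacency it suffices to work in a subcube, since a large tilt can fix the other coordinates. Tilting, fixing or complementing coordinates, and taking direct sums all preserve VDMs.

We use three published facts.

**(F1)** [R] An even function f is a VDM if and only if, for all x,y ∈ dom f and i ∈ xΔy, there is j ∈ (xΔy)∖{i} with

f(x) + f(y) ≥ f(x⊕i⊕j) + f(y⊕i⊕j).

We call j a *partner* of i. The even delta-matroids are the domains of the {0,∞}-valued even VDMs. The minimizers of an even VDM therefore form an even delta-matroid.

**(F2)** [KKR] An edge-CSP whose constraints are even delta-matroids, given as lists, can be solved in polynomial time.

**(F3)** [BC, M] A *step* is a vector ±e_i. A Minkowski sum J of even delta-matroids is a constant-parity jump system, and has the following property. For p,p′ ∈ J and a step s from p toward p′, there is a step t from p+s toward p′ with p+s+t ∈ J and p′−s−t ∈ J.

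Consequently, p maximizes a linear function on J if no point p+s+t ∈ J is better. To see this, apply (F3) to a better point nearest to p.

For a set Π of disjoint pairs of coordinates, let F_Π be F restricted to vectors that are constant on each pair. We call those coordinates *glued*.

**Lemma 4 (gluing).** Let μ be a pseudometric on dom F such that μ(x,y) + |xΔy| ≤ 2 for all adjacent pairs of F. Then all adjacent pairs of F_Π satisfy

μ(x,y) + (number of unglued coordinates in xΔy) ≤ 2.

*Proof.* Use induction on |Π|. Suppose the statement holds for G = F_Π, and glue a further pair {a,b}. Let ρ be μ plus the Hamming distance on the coordinates that remain unglued.

Let x,y be adjacent after gluing. Tilt so that they are the only minimizers, and restrict to the smallest subcube containing both. If G has no finite point there with different values at a and b, then x,y are adjacent for G, and we are done.

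Otherwise we may assume that x has 00 and y has 11 on (a,b). Add a small generic tilt vanishing on y−x. Then G has a unique minimizer u among the points with u_a ≠ u_b, because no difference of two such points is parallel to y−x. Say u has 10 on (a,b).

In the half-cube b = 0, the unique minimizer with a = 0 is x, and the unique minimizer with a = 1 is u. A tilt on a ties them. So x,u are adjacent for G, and induction gives ρ(x,u) + 1 ≤ 2. The half-cube a = 1 similarly gives ρ(u,y) ≤ 1. Hence ρ(x,y) ≤ 2. ∎

**Corollary 5.** Gluing VDMs and minimizing over the glued coordinates gives a VDM, if its domain is nonempty. It is even if all the pieces are even.

*Proof.* Suppose a tilt of the result has exactly two minimizers. The polytope of minimizers before projection has a connected graph, so one of its edges joins the two fibres. Apply Lemma 4 with μ = 0. The parity statement is immediate. ∎

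The even case of this corollary is known [KMT].

## 3. Proof of Theorem 1

The algorithm follows Edmonds' primal–dual scheme [E]. The main difficulty is that several blossoms can interact inside one constraint, so they cannot be lifted independently. We lift them in order of age, and use Corollary 5 to treat the whole remaining instance as one VDM.

### 3.1 Blossoms and potentials

Absorb the edge weights into the f_v, and subdivide loops using equality constraints. A *state* of v is an element of dom f_v. A *labeling* chooses a state for every vertex, with no consistency requirement.

A *configuration* consists of a rooted forest, bits, and potentials.

**The forest.** Its leaves are the edges of the instance. Its inner nodes are *blossoms*, each with at least two children. Its roots are *top nodes*. Blossoms are ordered by age, and are newer than their children. A node is incident with v if one of its leaves is. Thus every node is incident with at least two vertices.

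**Bits.** Each node K incident with v has a bit b_{v,K}, determined by the state of v. The *degree* of K in a labeling is deg K = Σ_v b_{v,K}.

For an edge, the bit at one end is its value there, and the bit at the other end is the complement of its value there. So an edge is consistent exactly when it has degree 1.

For a blossom L, the bit b_{v,L} is the sum modulo 2 of its children's bits at v and a fixed offset. The offsets satisfy, for every labeling,

deg L − 1 ≡ Σ_{K child of L} (deg K − 1) (mod 2). (1)

**Potentials.** Every node has a potential z_K, which is nonnegative for blossoms. The configuration is *regular* if all blossom potentials are positive.

The *reduced cost* at v is f_v − Σ_K z_K b_{v,K}. A state is *tight* if it minimizes this cost, and a labeling is tight if all its states are. Let σ(y) ≥ 0 be the total excess of the reduced costs of y over their minima. Let D be the sum of those minima plus Σ_K z_K. Then

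cost(y) = D + σ(y) + Σ_K z_K (deg_y K − 1). (2)

In a feasible solution, edges have degree 1 and blossoms have odd degree by (1). So D is a lower bound on the optimum. A tight labeling with all degrees 1 attains it.

Let T be the set of vectors of top-node bits of tight labelings. By Corollary 5, applied to f_v and the parity constraints defining its bits, T is a product of even delta-matroids T_v. The list for T_v is no longer than that for f_v. Let J be the set of top-node degree vectors of members of T. It satisfies (F3).

A *query* asks for a member of T with some prescribed bits and some prescribed degrees in {0,1,2}. Queries take polynomial time by (F2). Degree prescriptions are uniform matroids with short lists. Unconstrained bits can be attached to a chain of ternary parity constraints, trying both total parities.

**Phases.** Start with no blossoms and z = 0. Take a tight labeling, and choose the complemented ends so that each inconsistent edge has degree 0.

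Between phases we hold a 0/1 vector in J whose zeros are all at top edges. A phase raises one zero to 1, giving a vector a. The remaining zeros of a are *exposed*. Whenever the forest changes, new top nodes get a-value 1. Define

R⁻ = {K : a − e_K ∈ J}, R⁺ = {K : a + e_K ∈ J}.

Initially R⁻ is nonempty. The phase ends when an exposed edge K lies in R⁺. Then a + e_K has two fewer zeros than the vector with which the phase began.

### 3.2 Finding blossoms

For a set L of top nodes, the *L-bits* are the bits of its members. All other bits are *outside*. The *section* of a delta-matroid at x is the set of L-bit vectors that complete the outside bits of x to a member.

An *extension* of a section Q is an even delta-matroid with one extra bit q, whose q = 0 part is Q and whose q = 1 part is nonempty. Call Q *critical* if every extension has a vector with q = 1 in which all members of L have degree 1.

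**Lemma 6 (walking).** Let x,y belong to an even delta-matroid whose section at x is critical. Let i ∈ xΔy be an outside bit. Then one of the following holds.

(a) Some member has the outside bits of x⊕i and has degree 1 throughout L.

(b) For another outside bit j ∈ xΔy, the vector x⊕i⊕j is a member with the same section as x.

*Proof.* If the section at x⊕i is nonempty, fixing the other outside bits gives an extension. Then (a) holds.

Otherwise a partner j of i is outside. Take any two members with the outside bits of x and x⊕i⊕j, respectively, and exchange i between them. The partner cannot be an L-bit, so it is j. Each of their L-bit vectors therefore lies in both sections. ∎

**Lemma 7.** Given K ∈ R⁻ ∩ R⁺, we can find in polynomial time a set L ∋ K of at least two unexposed top nodes, and x ∈ T with degree vector a − e_K, such that:

(i) the section Q at x is critical;

(ii) every member of T whose degrees agree with a outside L has section Q.

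*Proof.* Start with L = {K} and any x of degree vector a − e_K. The section is the zero vector alone. It is critical, by a single exchange on q. Property (ii) fails because K ∈ R⁺. We enlarge L whenever (ii) fails.

Let Y be the set of members of T whose degrees agree with a outside L. Find y ∈ Y with a section different from Q. To do so, query each member of each T_v whose local section differs from that of x. Let W be the set of outside nodes on which x and y differ. These nodes have degree 1 in both.

Call u ∈ Y a *hybrid* if it agrees with x and y outside L ∪ W, agrees with y on some node of W, and either

- agrees with x on some node of W, or
- has section Q and differs from y on only one outside node.

Polynomially many queries find a hybrid if one exists; the second kind can be enumerated directly. If a hybrid has section Q, replace x by it, keeping the L-bits of x. Otherwise replace y by it. Either replacement shrinks W. So assume there is no hybrid.

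We claim that the (L ∪ W)-section at x is critical. Work inside any extension of it, with q = 0 in x and y. Apply Lemma 6, for L, to flip q. Outcome (a) proves the claim. Otherwise a bit ℓ of a node N ∈ W is also flipped.

Now walk toward y. At each stage exactly one node of W has degree different from 1. Apply Lemma 6 to a bit of that node which differs from y and whose flip restores degree 1. At the first stage choose the bit of N that is 1 in x, if it is still 1. Outcome (a) proves the claim. Otherwise the distance to y keeps decreasing until the partner is q. We then have u ∈ Y with section Q and the L-bits of x.

On each node of W∖{N}, the vector u agrees with x or y. On N, its 1 is either at ℓ or where y has it, and is not where x has it.

If u agreed with y on no node of W, it would be x with a single 1 moved to another vertex. This is impossible because each T_v is even. Also, u differs from y somewhere on W, since their sections differ. So u is a hybrid, a contradiction.

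Replace L by L ∪ W and repeat. ∎

To *shrink* L, make it the newest blossom, with potential 0 and offsets chosen so that all its bits vanish at x. Then (1) holds. Record Q_L = Q and x_L = x. We continue to call the children's bits the L-bits. Since Q_L is a product of even delta-matroids, the bits of the blossom L vanish throughout Q_L.

**Lemma 8.**

(a) Before shrinking, L ⊆ R⁺. For every N ∈ L, some vector of Q_L has degree 0 at N and degree 1 at all other members of L.

(b) After shrinking, L ∈ R⁻∖R⁺, and every other top node keeps its membership in R⁻ and R⁺. A tight labeling with degree vector a ± e_N, where N ∉ L, has deg L = 1.

*Proof.* (a) Choose a bit of N that is 0 in x. Glue it to the first coordinate of {000,110,011}, use the second coordinate in its place, and call the third q. This gives an extension. Criticality then yields the vector with degree 0 at N.

For N ≠ K, use instead a bit that is 1 in x and the relation {000,110,101}. This yields a vector with degree 2 at N. Finally, K ∈ R⁺ by assumption.

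(b) By Lemma 7(ii), degrees a outside L force deg L = 0. So L ∈ R⁻∖R⁺.

A labeling with former degree vector a ± e_N has deg L odd. If deg L ≥ 3, apply (F3) toward a − e_L, taking the step at N first. This gives degrees a outside L and deg L ≥ 2, which is impossible. Thus old memberships persist.

Conversely, suppose y has degrees a ± e_N outside L. Walk from x toward y by Lemma 6, always correcting the one outside degree that differs from y. Outcome (b) leaves one such discrepancy and reduces the distance. So outcome (a) eventually occurs, and a ± e_N was in J before shrinking. ∎

A *batch* repeatedly shrinks sets from Lemma 7 until R⁻ ∩ R⁺ is empty. By Lemma 8, all blossoms of a batch remain top nodes during the batch, and no exposed edge enters R⁺.

### 3.3 Lifting through blossoms

A blossom N is *resolved* in a labeling if N and all its children have degree at most 1, and exactly 1 − deg N children have degree 0.

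For t ∈ {0,1}, let X_t(L) be the set of tight labelings in which deg L = t and all blossoms newer than L are resolved. We maintain two invariants in regular configurations.

**(A)** Every top blossom has degree 0 in some tight labeling in which all top blossoms have degree at most 1.

**(B)** For every blossom L, the L-bit vectors occurring in X_0(L) are exactly Q_L.

Fix a blossom L. Delete L and all newer blossoms from the forest. Let Φ be the set of resulting roots, other than the children of L. The *outer ports* of a labeling are:

- the bits of those members of Φ that are top nodes of the full forest;
- the degrees of the other members of Φ.

On X_t(L), the outer ports determine the degrees of all top nodes and all newer blossoms.

**Lemma 9.** Suppose the configuration is regular.

(a) For y,y′ ∈ X_0(L), some member of X_0(L) has the outer ports of y and the L-bits of y′.

(b) Suppose (B) holds for L, and y ∈ X_t(L). Then some member of X_t(L) with the same outer ports resolves L. If t = 0, we may prescribe the child of degree 0.

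*Proof.* Consider all labelings in which the non-top members of Φ have degree at most 1. For a newer blossom N, let h_N count the members of Φ below N that have degree 0. Put

H = σ + z_L deg L + Σ_{N above L} z_N (deg N + h_N) + Σ_{other newer N} z_N (deg N + h_N − 1).

Let Z = z_L + Σ_{N above L} z_N, so Z > 0.

By (1), deg N + h_N is congruent to deg L modulo 2 when N is above L, and is odd otherwise. It follows that:

- H ≥ 0, with equality exactly on X_0(L);
- if deg L is odd, then H ≥ Z, with equality exactly on X_1(L).

In H, the terms involving the degrees of L and newer blossoms cancel against σ. Up to a constant, what remains is the sum of the f_v, linear terms in the bits of edges and older blossoms, and linear terms in the outer ports.

Let G be the minimum of H for prescribed L-bits and outer ports. It is obtained by gluing and tilting the f_v, parity constraints, and constraints of the form "the sum of these bits equals a further bit". All these are even VDMs, so **G is an even VDM** by Corollary 5. The parity of deg L is determined by the parity of the L-bits.

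(a) Exchange an L-bit between two zeros of G. If its partner were an outer port, both resulting values would be at least Z, contrary to (F1). So the partner is an L-bit, and both results are zeros. Repeat until the L-bits of y have become those of y′.

(b) For t = 0, combine (a), (B) and Lemma 8(a).

For t = 1, let α consist of the L-bits and outer ports of y. Choose a zero β of G nearest to α on the outer ports. By parity, they differ at some outer port j. Exchange j.

If its partner were an outer port, the two bounds on H would make the modified β a closer zero. So the partner is an L-bit. The modified β has value at least Z, and therefore the modified α is a zero. Its outer ports differ from those of α only at j.

Fix all outer ports except j as in α, and tilt j to tie the two minima 0 and Z. By (a) and (B), the minimizers form an extension of Q_L. Criticality gives a minimizer on the side of α in which every child has degree 1. It comes from X_1(L). ∎

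**Corollary 10.** Suppose the configuration is regular and (B) holds for its k newest blossoms. Any tight labeling whose top blossoms have degree at most 1 can be replaced by a tight labeling that has the same top degrees and resolves these k blossoms.

Moreover, let N be a node whose proper ancestors are all among them. If the top node containing N has degree 0, we may require deg N = 0.

*Proof.* Apply Lemma 9(b) from newest to oldest, directing the zero toward N. ∎

**Lemma 11 (transfer).** Let C and C′ be regular configurations such that:

- C′ has the forest of C, possibly with added blossoms whose children are top nodes of C;
- their potentials agree on the non-top nodes of C;
- every C′-tight state is C-tight.

Let L be a blossom of C with X′_0(L) nonempty. Then X_0(L) and X′_0(L) have the same L-bit vectors. The added blossoms may be older or newer than L.

*Proof.* Clearly X′_0(L) ⊆ X_0(L). Fix y ∈ X′_0(L). By Lemma 9(a) in C, any L-bit vector from X_0(L) occurs in some u ∈ X_0(L) with the outer ports of y. Thus u and y have the same degrees at all top nodes of C.

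If an added blossom N is older than L, its children's bits are outer ports, so deg_u N = deg_y N. If it is newer, then deg_y N ≤ 1, and (1) gives deg_u N ≥ deg_y N. Since both labelings are C-tight,

0 ≤ σ′(u) − σ′(y) = −Σ_{N added} z′_N (deg_u N − deg_y N) ≤ 0.

So u is C′-tight and all these degrees agree. Hence u ∈ X′_0(L). ∎

### 3.4 The dual direction

Start from a regular configuration satisfying (A), and perform a batch. Fix p = a − e_K with K ∈ R⁻. Let d⁰ be +1 on R⁻, −1 on R⁺, and 0 elsewhere.

Call a step t *neutral* if d⁰·t = 0 and t is not +e_N for a blossom N. Let P be the set of top blossoms L outside R⁻ ∪ R⁺ for which no neutral t has p − e_L + t ∈ J. Define

d = d⁰ − 1_P.

All of this can be computed by queries. The first part of the next proof follows Lovász's separation argument for jump systems [L].

**Lemma 12.** Every vector a ± e_N in J maximizes d on J. Each top blossom has degree 0 in some maximizer whose top blossoms all have degree at most 1.

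*Proof.* The vectors a ± e_N in J all have the same d-value, so for the first assertion it suffices to consider p.

*First, p maximizes d⁰.* Otherwise p+s+t ∈ J for steps with d⁰·s = 1 and d⁰·t ≥ 0. By the definition of d⁰, we have a−s ∈ J, while a+s ∉ J and a+t ∉ J. In particular, neither step involves K. Apply (F3) from p+s+t toward a−s, starting with e_K. It puts a+s or a+t in J, a contradiction.

*Next, p maximizes d.* Otherwise an improving pair of steps has the form −e_L, t, with L ∈ P and d·t ≥ 0. Since p maximizes d⁰, this forces d⁰·t = 0. The step t is not neutral, so t = e_N for a blossom N outside R⁻ ∪ R⁺ ∪ P.

Choose a neutral u with p − e_N + u ∈ J. Since L ∈ P, this step involves neither L nor N. Apply (F3) from p − e_L + e_N toward p − e_N + u, starting with −e_N. The second step is −e_N, u or e_L. In each case, one of the two resulting vectors is p − e_L − e_N or p − e_L + u. Both contradict L ∈ P.

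For the second assertion, let L be a top blossom.

- If L ∈ R⁻, use a − e_L.
- If L ∉ R⁻ ∪ R⁺ ∪ P, use p − e_L + t with t neutral. We cannot have t = −e_N with N ∈ P, by the definition of P. So d·t = 0.
- If L ∈ R⁺ ∪ P, then L predates the batch. Apply (F3) from p toward the labeling given by (A), starting with −e_L. Maximality forces the second step t to satisfy d·t = −1, so the result is a maximizer. If t = e_N for a blossom N, then N also predates the batch and has degree at least 2 in that labeling. This contradicts (A). ∎

### 3.5 The algorithm

An iteration begins in a regular configuration satisfying (A) and (B).

1. If an exposed edge is in R⁺, end the phase.
2. Perform a batch and compute d.
3. Add θd to the top potentials. Choose θ as large as possible such that a labeling with degree vector p stays tight and blossom potentials stay nonnegative. If θ is unbounded, report infeasibility.
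4. Delete the top blossoms of potential 0, so that their children become top nodes.

Lemma 12 gives θ > 0, and θ can be read from the lists of states. By (2), D increases at rate 1. So a report of infeasibility is correct.

**The invariants during the step.** Let C be the initial configuration, and let C′ be a configuration strictly inside step 3. It is regular. Its tight labelings are exactly the C-tight labelings whose degree vectors maximize d. Lemma 12 gives (A) for C′.

Let L belong to the batch. By Lemmas 8 and 12, a C-tight labeling realizing x_L lies in X′_0(L). This remains true after its L-bits are replaced by any vector of Q_L. Conversely, Lemma 9(a) realizes every L-bit vector from X′_0(L) with the outer ports of x_L. Lemma 7(ii) then puts it in Q_L. This proves (B) for the batch.

Treat the remaining blossoms L from newest to oldest. Invariant (A) and Corollary 10 show that X′_0(L) is nonempty. Lemma 11 then transfers (B) from C to C′.

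**The invariants after the step.** The configuration after step 4 is regular, and every C′-tight labeling is still tight. Lemma 11 transfers (B) to it. Corollary 10, applied in C′, gives (A). That corollary also shows that every node of R⁻ stays in R⁻.

**Running time.** Let m = |E|. A blossom created in the current phase always equals, or lies below, a node of R⁻. Its potential therefore never decreases during the phase. The forest always has fewer than m blossoms, so a phase has O(m) shrinkings and deletions.

While the forest is unchanged, keep p fixed. The sets R⁻ and R⁺ can only grow. If neither grows, P can only shrink, because the vectors witnessing non-membership in P remain in J. In that case P must shrink: the previous step ended because p stopped maximizing d.

So a phase has O(m³) iterations, and there are at most m phases. Each iteration takes polynomially many arithmetic operations and queries. It forms integer combinations with polynomially bounded coefficients and divides by an integer of size O(m). Encoding lengths therefore stay polynomial.

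When no zeros remain, Corollary 10 gives a tight labeling with every degree equal to 1. The optimum is D. Fixing edges one at a time and rerunning the algorithm produces an optimal solution. This proves Theorem 1. ∎

The proof also gives a min–max theorem: the optimum of a feasible instance is the maximum of D over all configurations.

## 4. Proof of Theorem 2

Changing only a few parity classes at a time is the approach of [C, DP, K, SZ]. Lemma 4 makes it work without assuming symmetry or strong base orderability.

Give each edge two separate coordinates, and let F be the direct sum of the f_v with the weights absorbed. Let μ(x,y) count the vertices at which x and y lie in different layers. An adjacent pair of F differs at only one vertex. So μ satisfies the hypothesis of Lemma 4.

Start with a minimizer of F. Glue the edges one at a time, maintaining a minimizer x of F_Π. If the next pair (a,b) already agrees in x, nothing is needed. Otherwise the new optimum flips exactly one of a and b, and we try both possibilities.

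Suppose that flipping a while keeping b is feasible. Fix b, and tilt a so that its two values give the same minimum. In the polytope of minimizers, x has a neighbour y with a flipped, since a vertex that does not maximize a linear function has an improving edge. This y is optimal for the case under consideration.

By Lemma 4, y has at most one further change from x among the following: one other unglued coordinate, or the layer of one vertex. Enumerate these possibilities. In each, fix all unglued coordinates and all layers, and apply Theorem 1. Keep the best result, or report infeasibility if there is none.

It remains to give the layers.

**Even functions** need one layer.

**Functions of arity at most three** use the two parity classes. Each class has diameter at most two, so the restrictions are VDMs.

**Symmetric functions** have the form f(x) = g(|x|). They are characterized by a many-coordinate version of the simplex inequality.

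**Lemma 13.** Such an f is a VDM if and only if, whenever g(i) and g(j) are finite and j ≥ i+3, some k with i < k < j satisfies

(j−i) g(k) ≤ (j−k) g(i) + (k−i) g(j). (3)

*Proof.* Incomparable points at distance at least three cannot be adjacent. Swapping two oppositely differing coordinates in both preserves the sum of their tilted costs and gives two other points.

Now consider comparable points with i and j ones. If (3) holds, average over the points with k ones in their subcube. This shows that the endpoints cannot be the only minimizers of a tilt. If (3) fails for every k, a uniform tilt makes them the only minimizers in that subcube. ∎

Link k and k+2 when both have finite cost and 2g(k+1) > g(k) + g(k+2). The resulting chains of degrees define the layers. Adjacent points at distance two have equal or linked degrees.

The function g is convex along each chain. Otherwise, for some consecutive members k, k+2, k+4, all three intermediate values would lie strictly above the chord from k to k+4. This contradicts (3).

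A convex cost on the degrees k, k+2, …, k+2r has a standard matching gadget. For arity n, take n ports, each carrying one outer edge, and join them completely to n−k core vertices. Add r disjoint core edges whose costs are the successive increments of g. Require exactly one chosen edge at every gadget vertex. Up to the constant g(k), this represents the layer, which is therefore an even VDM by Corollary 5. This proves Theorem 2. ∎

The same reduction gives two results for succinct inputs.

**Corollary 14.**

(a) For vertex-degree costs satisfying (3), given as tables and of unbounded arity, a minimum-cost subgraph can be found with O(|E|²) weighted perfect matching computations. This includes all general factor problems with gaps of length at most one, with real weights.

(b) Given a weighted matroid represented over ℚ and a partition of its ground set, one can minimize, in polynomial time, the weight of a base plus costs satisfying (3) on the sizes of its intersections with the parts.

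*Proof.* Replace the fixed layers by their matching gadgets. Each subproblem is then weighted perfect matching in (a), and minimum-weight linear matroid parity base [IK] in (b). ∎

## 5. Proof of Theorem 3

Sums of Boolean submodular cost functions can be minimized in polynomial time [CCJK]. For product type, each component of the equality and disequality constraints has at most two assignments, and the objective is linear. The VDM case is Theorem 2.

Suppose none of the three conditions holds. We follow the fan-out approach of Feder [F]. Call the minimizer set of a tilt of a member of Γ a *face*.

We may use faces as hard constraints: absorb their tilts into the edge weights, and scale the intended objective down sufficiently. We may also use edges with a free end: take two copies of the instance and join corresponding free ends. Thus projections of faces are available.

**Disequality.** Some member of Γ has an incomparable adjacent pair. To prove this, suppose every adjacent pair of f is comparable. We show that f is submodular.

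First, every face of f is a lattice. For incomparable x,y in a face, restrict to their subcube. The vector y−x is a nonnegative combination of edge directions at x. So x has a neighbour x′ with x < x′ ≤ x∨y. Iterating puts x∨y in the face, and meets are symmetric.

Now take x,y ∈ dom f. Among distributions with mean (x+y)/2, minimize the expected value of f. Subject to this, maximize the expected squared number of ones. By linear programming duality, the support lies in a face. Replacing an incomparable pair by its meet and join would improve the second objective, so the support is a chain. The distribution is therefore uniform on x∧y and x∨y. This gives the submodular inequality.

Projecting an incomparable adjacent pair onto two suitable coordinates yields disequality.

**Fan-out.** Some member of Γ is not a VDM, so some face consists of two points at distance at least three. Project onto three differing coordinates and negate coordinates using disequality. This gives {000,111}. Variables can now be used arbitrarily often.

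**A hard relation.** Some member f does not have product type. Take a face S with the same affine dimension as dom f. If S were defined by constants, equalities and disequalities, it would contain every Boolean point of its affine hull. Then S = dom f and f would have product type. So S is not a width-two affine relation.

Weighted Min-Ones is NP-hard for every Boolean language that is not 0-valid, Horn, or width-two affine [KSTW]. Disequality is neither 0-valid nor Horn. Thus the problem for {S, ≠} is NP-hard, and the constructions above reduce it to weighted edge-CSP over Γ. ∎
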